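\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\I}{[0,1]}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\VF}{\operatorname{VF}}

\begin{document}

\title[The Cartan--Oka--Weil theorem for automorphism groups]{The Cartan--Oka--Weil theorem for groups of holomorphic automorphisms}
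\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a holomorphic family of automorphisms of an arbitrary complex manifold extends from a closed subvariety of a Stein parameter space, with approximation on holomorphically convex compacts, as soon as it is suitably isotopic to a family which extends. Hence every closed group of holomorphic automorphisms has the convex approximation and convex interpolation properties, which in finite dimension characterize Oka manifolds. For a Stein manifold with the density property, restriction of families to a subvariety is a Serre fibration, and every holomorphic vector field is tangent to an entire curve of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a connected complex manifold and give $\Aut(X)$ the compact-open topology. A map $w\mapsto F^w$ from a reduced complex space $W$ to $\Aut(X)$ is called \textit{holomorphic} if $F^w(x)$ is holomorphic in $(w,x)$. One would like to know whether such maps can be approximated and extended as freely as maps into a complex Lie group.

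Forstneri\v c and L\'arusson \cite{FL} showed that $\Aut(\C^n)$ and several of its subgroups satisfy the Oka principle with approximation, and with interpolation on discrete sets. They left interpolation on general subvarieties open. Their proofs use the linear structure of $\C^n$.

The natural larger class consists of the Stein manifolds with Varolin's \textit{density property} \cite{V1}: complete holomorphic vector fields generate a dense subalgebra of the Lie algebra $\VF(X)$ of all holomorphic vector fields. On such manifolds, Kutzschebauch and Ramos-Peon \cite{KR} constructed holomorphic families of automorphisms with prescribed values at finitely many points. Ramos-Peon and Ugolini \cite{RU}, extending \cite{V2,U}, prescribed finite jets there. These results concern finite dimensional quotients of $\Aut(X)$. It is asked in \cite{KR} whether the group itself is an Oka manifold in some sense.

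A finite dimensional manifold is Oka if it has the \textit{convex approximation property}, or equivalently the \textit{convex interpolation property} \cite{F,L05}. These are statements (a) and (b) of Corollary \ref{cor:convex} below. We show that $\Aut(X)$ has both. No hypothesis on $X$ is needed, and the same holds for every closed subgroup. To state the result we need a class of deformations.

\begin{definition}
Let $G\subset\Aut(X)$ be a closed subgroup. Its \textit{Lie algebra} $\g\subset\VF(X)$ is the set of velocities $\alpha'(0)$ of holomorphic maps $\alpha$ from discs around $0\in\C$ to $G$ with $\alpha(0)=\id$. A \textit{$\g$-isotopy} on $W$ is a continuous path $F_t$, $t\in\I$, of holomorphic maps $W\to G$ such that
\[
\partial_tF_t^w=V_t^w\circ F_t^w,\qquad V_t^w\in\g,
\]
where $V_t^w(x)$ is continuous in $(t,w,x)$ and holomorphic in $(w,x)$. We call $V$ the \textit{generator}.
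\end{definition}

For example, a path which depends holomorphically on $t$ near $\I\subset\C$ is a $\g$-isotopy. If $U\subset W$ is open and $Y\subset W$ is a subvariety, then ``holomorphic on $U\cup Y$'' means holomorphic on $U$ and on $Y$.

\begin{theorem}\label{main}
Let $X$ be a connected complex manifold and $G\subset\Aut(X)$ a closed subgroup. Let $W$ be a reduced Stein space, $Y\subset W$ a closed subvariety, and $U$ an open neighborhood of a compact $\hol(W)$-convex set $L$. Suppose that a holomorphic map $F:U\cup Y\to G$ is $\g$-isotopic to the restriction of a holomorphic map $W\to G$. Then there are holomorphic maps $\widetilde F_\nu:W\to G$ such that $\widetilde F_\nu=F$ on $Y$, and $\widetilde F_\nu\to F$ uniformly on $L\times K$ for every compact $K\subset X$.
\end{theorem}

In particular, if $Y\subset\C^m$, then a holomorphic map $Y\to G$ extends to $\C^m$ if and only if it is $\g$-isotopic to a constant. Under the density property, continuous deformations are enough. We write $G(W)$ for the topological group of holomorphic maps $W\to G$.

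\begin{theorem}\label{mainDP}
Let $X$ be a Stein manifold with the density property, let $G=\Aut(X)$, and let $W,Y$ be as above.
\begin{enumerate}[(a)]
\item The restriction map $G(W)\to G(Y)$ is a Serre fibration.
\item Theorem \ref{main} holds with ``$\g$-isotopic'' replaced by ``homotopic through holomorphic maps''.
\item If $F$ is a holomorphic map from a neighborhood of $Y$ to $G$ and $F|_Y$ extends holomorphically to $W$, then the extension can be chosen to agree with $F$ to any given finite order along $Y$.
\end{enumerate}
\end{theorem}

In the following situations the hypothesis on isotopies can be verified.

\begin{corollary}\label{cor:convex}
Let $X$ be any connected complex manifold and $G\subset\Aut(X)$ any closed subgroup.
\begin{enumerate}[(a)]
\item Every holomorphic map from a neighborhood of a compact convex set $L\subset\C^m$ to $G$ can be approximated on $L$ by entire maps $\C^m\to G$.
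\item If $Y$ is a closed submanifold of a Stein manifold $W$ and is biholomorphic to a convex domain, then every holomorphic map $Y\to G$ extends to $W$.
\item If each of $g_1,g_2,\ldots\in G$ is joined to $\id$ by a finite chain of holomorphic discs in $G$, then some entire curve $F:\C\to G$ satisfies $F^j=g_j$ for all $j$.
\item Let $G$ be $\Aut(\C^n)$, or its subgroup of Jacobian one or of symplectic automorphisms. Then the conclusion of Theorem \ref{main} holds for every holomorphic $F:U\cup Y\to G$ which extends continuously to $W$.
\end{enumerate}
\end{corollary}

Part (d) gives the interpolation on subvarieties asked for in \cite{FL}. For general $X$ with the density property we obtain an Oka principle for a Stein model of each finite homotopy type. Call $W\subset\C^m$ a \textit{cubical arrangement} if it is a finite union of affine subspaces, each obtained by fixing some coordinates at $0$ or $1$. It deformation retracts onto $W\cap\I^m$, which can be any subcomplex of the cube.

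\begin{corollary}\label{cor:cubical}
Let $X$ be a Stein manifold with the density property and $G=\Aut(X)$. For every cubical arrangement $W$, the inclusion $G(W)\hookrightarrow C(W,G)$ is a weak homotopy equivalence. Every class in $\pi_k(G,\id)$ is represented by an entire map $\C^k\to G$ equal to $\id$ on the hyperplanes $z_i=0$ and $z_i=1$. Every sequence in a path component of $G$ lies on an entire curve.
\end{corollary}

We do not prove the weak homotopy equivalence for all Stein spaces $W$; see Section \ref{sec:discussion}. Approximation alone, for $X$ with the density property, comes from the parametric Anders\'en--Lempert theorem \cite{KR}; see also \cite{F12,FL}. To our knowledge, interpolation of whole automorphisms has so far been published only for discrete $Y$ and the groups of \cite{FL}.

The obvious approach to Theorem \ref{main} is to extend the generator from $Y$ to $W$ by Cartan's theorem and integrate it. This fails because the extension need not be complete. For instance, $w\,x_1^2\,\partial/\partial x_1$ extends the zero field on $\C^2$ from $w=0$, and is incomplete for every $w\neq0$. In fact complete fields are nowhere dense in $\VF(\C^2)$ \cite{BF}. Our main observation is that time-dependent fields behave in the opposite way.

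\begin{theorem}\label{thm:generic}
Let $X$ be a connected complex manifold and $G\subset\Aut(X)$ a closed subgroup.
\begin{enumerate}[(a)]
\item The set $\g$ is a closed complex Lie subalgebra of $\VF(X)$. Each of its elements is the velocity of an entire curve $\alpha:\C\to G$ with $\alpha(0)=\id$.
\item The time-dependent fields whose flow exists on all of $X$ for $t\in\I$ and lies in $G$ form a dense $G_\delta$ set in $C(\I,\g)$.
\end{enumerate}
\end{theorem}

By (a), the density property implies that the Lie algebra of $\Aut(X)$ is all of $\VF(X)$. Likewise, under the volume density property the Lie algebra of the volume preserving group consists of all divergence free fields. In both cases every $C^1$ path of holomorphic maps is a $\g$-isotopy.

The proof of Theorem \ref{main} has four steps:
\begin{enumerate}[(i)]
\item approximate any time-dependent field by the generator of a $\g$-isotopy;
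\item observe that the $\g$-isotopies starting at $\id$ form a connected Polish group;
\item deduce from (i) and the linear open mapping theorem that restriction from $W$ to $Y$ is a nearly open homomorphism between these groups;
\item apply the open mapping theorem for Polish groups.
\end{enumerate}
The last step takes the place of the inductive constructions in \cite{KR,RU}. Section \ref{sec:setup} collects the tools. Section \ref{sec:approx} contains steps (i) and (ii) and the proof of Theorem \ref{thm:generic}. The remaining results are proved in Section \ref{sec:proof}.

\section{Notation and set up}\label{sec:setup}

Complex spaces are reduced and second countable, Runge open sets are Stein, and $\Delta_r=\{\zeta\in\C:|\zeta|<r\}$. We fix a complete Riemannian distance $d$ on $X$. The letter $P$ denotes a compact metrizable space.

Homeomorphisms of a second countable, locally compact and locally connected Hausdorff space form a Polish group in the compact-open topology \cite{Ar}. By the inverse function theorem, the pointwise inverse of a holomorphic map $W\to G$ is holomorphic. So $G(W)$ is a closed subgroup of the homeomorphism group of $W\times X$, and it is Polish. A basis of neighborhoods of the identity is given by the conditions
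\begin{equation}\label{nbhd}
d(F^w(x),x)<\varepsilon\quad\text{for }(w,x)\in L\times K,
\end{equation}
with $L\subset W$ and $K\subset X$ compact. If $\Gamma$ is a Polish group, so is $C(P,\Gamma)$.

For a closed complex subspace $E\subset\VF(X)$, let $E(W)$ be the separable Fr\'echet space of fields $V^w\in E$ which are holomorphic in $(w,x)$. The next lemma is classical; compare \cite{Bu}.

\begin{lemma}\label{linear}
Let $W$ be Stein, $Y\subset W$ a closed subvariety and $U\subset W$ Runge.
\begin{enumerate}[(a)]
\item Restriction $E(W)\to E(Y)$ is surjective.
\item Every element of $E(U)$ vanishing on $Y\cap U$ is a limit of finite sums $\sum c_iV_i$, where $V_i\in E$ and the functions $c_i\in\hol(W)$ vanish on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $E(W)=\hol(W)\widehat\otimes E$. By Cartan's Theorem B,
\[
0\to H^0(W,\cI_Y)\to\hol(W)\to\hol(Y)\to0
\]
is an exact sequence of nuclear Fr\'echet spaces, so it stays exact after applying $\widehat\otimes E$. This gives (a). The same argument on $U$ identifies the fields in (b) with $H^0(U,\cI_Y)\widehat\otimes E$. Finally, $H^0(W,\cI_Y)$ is dense in $H^0(U,\cI_Y)$ by the Oka--Weil theorem.
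\end{proof}

Continuous parameters are handled by two standard facts. First, a continuous linear surjection of Fr\'echet spaces has a continuous right inverse $\sigma$ with $\sigma(0)=0$ \cite{Mi}. Second, a continuous map from $P$ into the closure of a linear subspace is a uniform limit of finite sums $\sum\chi_a(p)e_a$, with $e_a$ in the subspace and $(\chi_a)$ a partition of unity.

We also use \textit{stability of flows}, which follows from the Cauchy estimates and Gronwall's inequality. Let $M\subset X$ be compact. Let $V_{p,t}$ be fields on $M$, holomorphic in $\mathring M$ and continuous in $(p,t,x)\in P\times\I\times M$. Suppose their trajectories starting in a compact set $K$ exist in $\mathring M$ for all $t\in\I$. If fields $V^\nu$ of the same kind converge uniformly to $V$, then their trajectories starting in $K$ exist for large $\nu$ and converge uniformly to those of $V$.

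A homomorphism $\rho:\Gamma\to\Lambda$ of topological groups is \textit{nearly open} if $\overline{\rho(\cU)}$ is a neighborhood of the identity whenever $\cU$ is. The following theorem goes back to Banach and Pettis \cite{Pe,Br}. We include the proof, since it is what produces exact solutions.

\begin{lemma}\label{open}
A continuous, nearly open homomorphism $\rho:\Gamma\to\Lambda$ of Polish groups is open. If $\Lambda$ is connected, then $\rho$ is surjective.
\end{lemma}

\begin{proof}
For an open set $A\subset\Gamma$, let $A^*$ be the interior of $\overline{\rho(A)}$. By hypothesis and translation, $\rho(A)$ is a dense subset of $A^*$. Suppose that $y\in A^*B^*$, with $A$ and $B$ open. The open set $A^*\cap y(B^*)^{-1}$ is not empty, so it contains $\rho(a)$ for some $a\in A$. Then $y\in A_1^*B^*$ for every open neighborhood $A_1$ of $a$. The set $B$ can be shrunk in the same way.

Alternating, we find open sets $A_j\subset A$ and $B_j\subset B$ such that $y\in A_j^*B_j^*$, $\overline{A_{j+1}}\subset A_j$, $\overline{B_{j+1}}\subset B_j$, and the diameters tend to zero in a complete metric. They shrink to points $a_\infty\in A$ and $b_\infty\in B$, and continuity gives $y=\rho(a_\infty b_\infty)$. Thus $A^*B^*\subset\rho(AB)$, and $\rho$ is open. Its image is an open, hence closed, subgroup.
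\end{proof}

\section{Approximation by complete flows}\label{sec:approx}

Multiplying, reparametrizing and conjugating discs shows that $\g$ is a $G$-invariant complex vector space. The next lemma is a variant of the Euler scheme of Anders\'en--Lempert theory \cite{AL,FR}. In the usual scheme the fields act one after another, and only the flows converge. Here they act simultaneously, so the generators converge as well.

\begin{lemma}\label{product}
Let $\alpha_1,\dots,\alpha_m$ be holomorphic discs in $G$ with $\alpha_i(0)=\id$ and $\alpha_i'(0)=V_i$. Let $c:P\times\I\times W\to\C^m$ be continuous, and holomorphic in $w$. Assume that $c$ is bounded or that all $\alpha_i$ are entire. Then for large $\nu$ there are $\g$-isotopies $\Phi^\nu_{p,t}$ on $W$, continuous in $(p,t)$ and starting at $\id$, whose generators converge to $\sum c_iV_i$ uniformly on compacts of $P\times\I\times W\times X$.

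They equal $\id$ at every $w$ with $c(\cdot,\cdot,w)=0$. If $c$ depends only on $w$, then
\begin{equation}\label{timeone}
\Phi^\nu_1=\prod_j\alpha_1(\lambda_jc_1)\circ\dots\circ\alpha_m(\lambda_jc_m),
\end{equation}
a finite composition with constants $\lambda_j$ whose sum is $1$.
\end{lemma}

\begin{proof}
Put $S(z)=\alpha_1(z_1)\circ\dots\circ\alpha_m(z_m)$ and
\[
A(z)u=\frac{d}{ds}\bigg|_{s=0}S(z+su)\circ S(z)^{-1}\in\g,\qquad u\in\C^m.
\]
This field is holomorphic in $z$ and linear in $u$, and $A(0)u=\sum u_iV_i$. The functions $\chi_j(t)=\max(0,1-|\nu t-j|)$, $0\le j\le\nu$, form a partition of unity on $\I$. Suppressing $p$ and $w$, set
\[
z_j(t)=\int_0^t\chi_j(s)c(s)\,ds\in\C^m,\qquad
\Phi^\nu_t=S(z_\nu(t))\circ\dots\circ S(z_0(t)).
\]
Since $|z_j|\le\nu^{-1}\sup_t|c|$, this is defined for large $\nu$, and it is $C^1$ in $t$. On $[j/\nu,(j+1)/\nu]$ the vectors $z_i$ vanish for $i>j+1$ and are independent of $t$ for $i<j$. So on this interval the generator is
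\[
\chi_{j+1}\,A(z_{j+1})c+\chi_j\,S(z_{j+1})_*\big(A(z_j)c\big)\in\g .
\]
Here $\chi_j+\chi_{j+1}=1$, and $z_j,z_{j+1}\to0$ uniformly on compacts and uniformly in $j$. Hence the generator converges to $A(0)c$. The last assertions follow from the definition, with $\lambda_j=\int_0^1\chi_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}(a)]
Let $\overline\g$ be the closure of $\g$. For $0<r\le\infty$, let $\Gamma_r$ be the Polish group of those $\alpha\in G(\Delta_r)$ with $\alpha(0)=\id$.

We claim that restriction $\Gamma_R\to\Gamma_r$ has dense image when $r<R<\infty$. Given $\alpha\in\Gamma_r$, the path $\alpha(t\zeta)$ is a $\g$-isotopy on $\Delta_r$ whose generator vanishes at $\zeta=0$. By Lemma \ref{linear}(b) with $E=\overline\g$, this generator is a limit of finite sums $\sum c_i(t,\zeta)V_i$, where $V_i\in\g$ and $c_i$ is entire in $\zeta$ with $c_i(t,0)=0$. Each $c_i$ is bounded on $\I\times\Delta_R$, so Lemma \ref{product} applies on $\Delta_R$. By stability of flows, the resulting time-one maps approximate $\alpha$ in $\Gamma_r$. This proves the claim.

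Starting from $\beta_0\in\Gamma_r$, choose successively $\beta_{j+1}\in\Gamma_{r+j+1}$ which is $2^{-j}\varepsilon$-close to $\beta_j$ in fixed complete metrics on each of $\Gamma_r,\dots,\Gamma_{r+j}$. The limit shows that $\Gamma_\infty$ is dense in $\Gamma_r$. Therefore the continuous homomorphism
\[
\delta:\Gamma_\infty\to(\overline\g,+),\qquad\delta(\alpha)=\alpha'(0),
\]
has dense image.

Next we check that $\delta$ is nearly open. Let $\cU\subset\Gamma_\infty$ be given by \eqref{nbhd}. There is an open neighborhood $\mathcal V$ of $0$ in $\overline\g$ such that, for $V\in\mathcal V$ and $\zeta\in L$, the flow of $\zeta V$ exists on $K$ up to time one and moves points by less than $\varepsilon/2$. Suppose that $V=\delta(\alpha)\in\mathcal V$, and apply Lemma \ref{product} with $m=1$ and $c=\zeta$. By \eqref{timeone} we have $\delta(\Phi_1^\nu)=V$. By stability, $\Phi_1^\nu\in\cU$ for large $\nu$. Thus $\overline{\delta(\cU)}\supset\mathcal V$.

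By Lemma \ref{open}, $\delta$ is surjective. So $\g=\overline\g=\delta(\Gamma_\infty)$. Finally, if $V=\alpha'(0)$ and $V'\in\g$, then $-[V,V']$ is the derivative at $0$ of $\alpha(\zeta)_*V'\in\g$, and it lies in the closed space $\g$.
\end{proof}

Lemma \ref{linear}(b), with $U=W$ and $Y=\emptyset$, and Lemma \ref{product} for entire curves now give the following.

\begin{proposition}\label{dense}
If $W$ is Stein, then every continuous map $P\times\I\to\g(W)$ is a uniform limit of generators of $\g$-isotopies on $W$ which start at $\id$ and depend continuously on $p\in P$.
\end{proposition}

Let $\cP(W)$ be the set of $\g$-isotopies on $W$ starting at $\id$. An element of $\cP(W)$ is determined by its generator. So we regard $\cP(W)$ as a topological subspace of the Fr\'echet space $C(\I,\g(W))$.

\begin{proposition}\label{polish}
Under pointwise composition, $\cP(W)$ is a connected Polish group. The map $\cP(W)\to G(W)$, $\Phi\mapsto\Phi_1$, is continuous.
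\end{proposition}

\begin{proof}
By the Cauchy estimates, $G(W)$ acts continuously on $\g(W)$ by push-forward. Consider the set of pairs $(V,\Phi)$, where $V$ generates $\Phi\in\cP(W)$, inside the Polish group $C(\I,\g(W)\rtimes G(W))$. It is closed, because one can pass to the limit in the flow equation. It is a subgroup: if $V'$ generates $\Psi$, then $V+\Phi_*V'$ generates $\Phi\Psi$, and $-(\Phi^{-1})_*V$ generates $\Phi^{-1}$. By stability of flows, $\Phi$ depends continuously on $V$, so this group of pairs is homeomorphic to $\cP(W)$.

For $s\in\I$ the path $t\mapsto\Phi_{st}$ has generator $sV_{st}$. These paths join $\Phi$ to the identity in $\cP(W)$.
\end{proof}

A Polish subspace of a metric space is a $G_\delta$ set. So the last two propositions, with $W$ a point, prove Theorem \ref{thm:generic}(b).

\section{Proofs}\label{sec:proof}

\begin{proposition}\label{restrict}
If $Y$ is a closed subvariety of a Stein space $W$, then the restriction homomorphism $\cP(W)\to\cP(Y)$ is open and surjective.
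\end{proposition}

\begin{proof}
Consider the linear restriction map $R:C(\I,\g(W))\to C(\I,\g(Y))$. It is surjective, by Lemma \ref{linear}(a) and the existence of a continuous right inverse. Hence it is open.

Let $\cU$ be an open neighborhood of $0$ in $C(\I,\g(W))$. By Proposition \ref{dense}, the set $R(\cU\cap\cP(W))$ is dense in $R(\cU)$. It lies in $\cP(Y)$, so its closure in $\cP(Y)$ contains the neighborhood $R(\cU)\cap\cP(Y)$ of the identity. Thus restriction is nearly open. Now apply Proposition \ref{polish} and Lemma \ref{open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Shrink $U$ so that it is Runge. Let $F_t$ be a $\g$-isotopy on $U\cup Y$ with $F_1=F$ and $F_0\in G(W)$. Let $V$ be the generator of $\varphi_t=F_tF_0^{-1}$.

For fixed $t$, extend $V_t|_Y$ to $W$ by Lemma \ref{linear}(a), and approximate the difference on $U$ by Lemma \ref{linear}(b). A partition of unity in $t$ then gives a sequence in $C(\I,\g(W))$ which converges to $V$ both over $U$ and over $Y$. By Proposition \ref{dense} we may take it to consist of generators. So there are $\Phi^\nu\in\cP(W)$ converging to $\varphi$ in $\cP(U)$ and in $\cP(Y)$.

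The errors $(\Phi^\nu|_Y)^{-1}\varphi|_Y$ tend to the identity in $\cP(Y)$. By Proposition \ref{restrict} they are restrictions of elements $\Psi^\nu$ which tend to the identity in $\cP(W)$. Then
\begin{equation}\label{solution}
\widetilde F_\nu=\Phi^\nu_1\,\Psi^\nu_1\,F_0\in G(W)
\end{equation}
equals $F$ on $Y$ and converges to $F$ in $G(U)$.
\end{proof}

We turn to Theorem \ref{mainDP}. Until the end of its proof, $X$ is Stein with the density property and $G=\Aut(X)$, so that $\g=\VF(X)$. Embed $X$ as a closed submanifold of some $\C^N$, and let $\varrho$ be a holomorphic retraction of a neighborhood of $X$ onto $X$. Fix $P$ and put
\[
\cC(W)=\{\Phi\in C(P\times\I,G(W)):\Phi_{p,0}=\id\text{ for all }p\}.
\]
This is a Polish group, and it is connected through the paths $s\mapsto\Phi_{p,st}$.

Continuous paths have no generators. We replace Proposition \ref{dense} by the following version of the parametric Anders\'en--Lempert theorem.

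\begin{lemma}\label{AL}
Let $W,Y,L,U$ be as in Theorem \ref{main}. Let $D\subset X$ be open, $K\subset D$ compact, and $M\subset X$ compact and $\hol(X)$-convex. Let
\[
f_{p,t}:(U\times D)\cup(Y\times X)\to X
\]
be holomorphic maps, continuous in $(p,t)\in P\times\I$, with $f^w_{p,0}(x)=x$. Assume that for all $(p,t)$:
\begin{enumerate}[(i)]
\item $f^w_{p,t}\in\Aut(X)$ for $w\in Y$, and $f^w_{p,t}$ is injective on $D$ for $w\in U$;
\item $f^w_{p,t}(K)\subset\mathring M$ and $M\subset f^w_{p,t}(D)$ for $w\in L$.
\end{enumerate}
Then there are $\Phi^\nu\in\cC(W)$ which converge to $f$ uniformly on $L\times K$ and on compacts of $Y\times X$, uniformly in $(p,t)$.
\end{lemma}

\begin{proof}
Fix compacts $L_1\subset Y$ and $K_1\subset X$. It suffices to approximate on the set $S=(L\times K)\cup(L_1\times K_1)$. Choose a compact $M_1$ such that $f^w_{p,t}(K_1)\subset\mathring M_1$ for all $(p,t)$ and all $w\in L_1$.

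By (i), (ii), the inverse function theorem and compactness, there are relatively compact Runge neighborhoods $U'$ of $L$ and $D'$ of $M$ with the following property. The fiberwise inverses $f_{p,t}^{-1}$ are holomorphic on a fixed neighborhood of $\overline{U'}\times\overline{D'}$, and continuous in $(p,t)$. Choose relatively compact Runge sets $W'\supset\overline{U'}\cup L_1$ and $X'\supset\overline{D'}\cup M_1$, and put
\[
Z=(U'\times D')\cup\big((Y\cap W')\times X'\big).
\]

Take a partition $0=t_0<\dots<t_k=1$. If it is fine enough, the fiberwise compositions $f_{p,t_{j+1}}\circ f_{p,t_j}^{-1}$ are as close to the identity as we wish, on fixed neighborhoods of the closures of the two pieces of $Z$ in $W\times X$ and $Y\times X$ respectively. The same is then true of
\[
e_{p,j,s}(x)=\varrho\big((1-s)x+s\,f_{p,t_{j+1}}\circ f_{p,t_j}^{-1}(x)\big),\qquad s\in\I.
\]
So on slightly smaller neighborhoods these maps are fiberwise injective, with images containing $Z$. Choose smooth functions $s_j:[t_j,t_{j+1}]\to\I$ which equal $0$ near $t_j$ and $1$ near $t_{j+1}$. The formula
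\[
\xi_{p,t}=\big(\partial_te_{p,j,s_j(t)}\big)\circ e_{p,j,s_j(t)}^{-1},\qquad t\in[t_j,t_{j+1}],
\]
defines a field on $Z$ tangent to the fibers. It is holomorphic on both pieces and continuous in $(p,t)$. Its flow on $S$ is $e_{p,j,s_j(t)}\circ f_{p,t_j}$. We fix the partition so fine that this flow is as close to $f_{p,t}$ as required, and keeps $L\times K$ in $L\times\mathring M$ and $L_1\times K_1$ in $L_1\times\mathring M_1$.

For fixed $(p,t)$, Cartan's Theorem B extends $\xi_{p,t}$ from $(Y\cap W')\times X'$ to a field on $W'\times X'$ tangent to the fibers. On $U'\times D'$, the difference between $\xi_{p,t}$ and this extension vanishes over $Y$. By the Oka--Weil theorem for coherent sheaves, it is a limit of fields on $W'\times X'$ which vanish over $Y$. Another application of that theorem passes from $W'\times X'$ to $W\times X$. Thus $\xi_{p,t}$ is a uniform limit on $(L\times M)\cup(L_1\times M_1)$ of elements of $\g(W)$.

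By a partition of unity in $(p,t)$ and Proposition \ref{dense}, the field $\xi$ is a uniform limit on this set of generators of elements of $\cC(W)$. Stability of flows completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainDP}]
We first show that restriction $\cC(W)\to\cC(Y)$ is nearly open. Let $\cU\subset\cC(W)$ be defined by \eqref{nbhd} for all $(p,t)$, where $L$ is $\hol(W)$-convex. Choose an $\hol(X)$-convex compact $M$ whose interior contains the closed $\varepsilon$-neighborhood of $K$. Choose relatively compact open sets $U\supset L$ and $D\supset M$.

Let $\sigma$ be a continuous right inverse of the restriction $\hol(W\times X)^N\to\hol(Y\times X)^N$, with $\sigma(0)=0$. For $\varphi\in\cC(Y)$ put
\[
f_{p,t}(w,x)=\varrho\big(x+\sigma(\varphi_{p,t}-\id)(w,x)\big).
\]
On $Y\times X$ this equals $\varphi_{p,t}$. Suppose that $\varphi$ lies in a small enough neighborhood $\mathcal V$ of the identity. Then $f$ is defined, and as close to the identity as we wish, on a fixed neighborhood of $\overline U\times\overline D$. So $f$ satisfies the hypotheses of Lemma \ref{AL} and moves the points of $L\times K$ by less than $\varepsilon/2$. The lemma gives elements of $\cU$ whose restrictions converge to $\varphi$. This proves near openness. By Lemma \ref{open}, the map $\cC(W)\to\cC(Y)$ is open and surjective.

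(a) Let $h:P\times\I\to G(Y)$ be a homotopy and let $H:P\to G(W)$ lift $h_{\cdot,0}$. Lift $h_{p,t}h_{p,0}^{-1}$ to $\Phi\in\cC(W)$. Then $\Phi_{p,t}H_p$ lifts $h$ and starts at $H$.

(b) Let $F_t$ be the given homotopy, and take $P$ to be a point. Apply Lemma \ref{AL} to $\varphi_t=F_tF_0^{-1}$, with $D=X$ and with $K$ running through an exhaustion of $X$. Condition (ii) holds for large $M$. We obtain $\Phi^\nu\in\cC(W)$ converging to $\varphi$ in $\cC(Y)$ and uniformly on every $L\times K$. Lift the errors $(\Phi^\nu|_Y)^{-1}\varphi|_Y$ to a sequence $\Psi^\nu$ tending to the identity in $\cC(W)$, and use \eqref{solution}.

(c) Let $\cI\subset\hol_W$ be a coherent ideal sheaf with zero set $Y$. We use the same letter for the ideal sheaf it generates on $W\times X$. Let $\cT$ be the sheaf of fields on $W\times X$ tangent to the fibers. Let $\Gamma\subset G(W)$ be the closed subgroup of maps congruent to $\id$ modulo $\cI$. For $\Phi,\Psi\in\Gamma$, Taylor's formula and the identity $\Phi=\varrho\circ\Phi$ give
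\[
\Phi\Psi-\id\equiv(\Phi-\id)+(\Psi-\id),\qquad
\Phi-\id\equiv d\varrho(\Phi-\id)\pmod{\cI^2}.
\]
Hence the class of $d\varrho(\Phi-\id)$ defines a continuous homomorphism
\[
\delta:\Gamma\to H^0(\cI\cT)/H^0(\cI^2\cT)=H^0(\cI\cT/\cI^2\cT)
\]
to a separable Fr\'echet space. Here sections are taken over $W\times X$.

Finite sums $V=\sum c_iV_i$, with $c_i\in H^0(W,\cI)$ and $V_i\in\VF(X)$, are dense in $H^0(\cI\cT)$. Indeed, over a relatively compact Runge subset of $W$, finitely many global sections generate $\cI$, and we can apply Theorem B and Lemma \ref{linear}(b). For such a sum, choose entire curves $\alpha_i$ with velocities $V_i$. The maps $\Phi_1^\nu$ of \eqref{timeone} lie in $\Gamma$, and $\delta(\Phi_1^\nu)$ is the class of $V$. If $V$ is small enough, then by stability they lie in a prescribed neighborhood of the identity for large $\nu$. So $\delta$ is nearly open, and therefore surjective.

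Now suppose that $\widetilde F\in G(W)$ agrees with $F$ modulo $\cI$. The map $\widetilde F^{-1}F$, defined near $Y$, determines as above a section of $\cI\cT/\cI^2\cT$. This section is global, since the sheaf is supported on $Y\times X$. Write it as $\delta(\Psi)$. Then $\widetilde F\Psi$ agrees with $F$ modulo $\cI^2$. Starting from $\cI=\cI_Y$ and repeating proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
If $F$ is holomorphic on a convex domain containing $0$, then $F^{tw}$ is a $\g$-isotopy from a constant map to $F$. So (a) and (b) follow from Theorem \ref{main}, with $Y=\emptyset$ and $U=\emptyset$ respectively.

For (c), write $g_j$ as a finite product $\prod_i\beta_{ji}(1)\beta_{ji}(0)^{-1}$, where the curves $\beta_{ji}$ in $G$ are holomorphic near $\I$. Replacing $1$ by $t$ gives a $\g$-isotopy on the discrete subvariety $\N\subset\C$.

For (d), write $F=aH$. Here $a^w$ is the first order Taylor polynomial of $F^w$ at $0$, which belongs to the complex Lie group $G_0$ of affine maps in $G$. The map $a$ extends continuously to $W$. By the Oka--Grauert principle \cite[Theorem 5.4.4]{F}, there is a holomorphic map $\tilde a:W\to G_0$ equal to $a$ on $Y$ and close to $a$ on $L$. After shrinking $U$ we have $a=\exp(b)\,\tilde a$, where $b$ is holomorphic on $U\cup Y$ and zero on $Y$. Put $H_t(x)=t^{-1}H(tx)$ and $H_0=\id$. Then $\exp(tb)\,\tilde a\,H_t$ takes values in $G$, is entire in $t$, and joins $\tilde a$ to $F$. Apply Theorem \ref{main}.
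\end{proof}

The last proof is in the spirit of L\'arusson's work on affine simplices \cite{L09}.

\begin{proof}[Proof of Corollary \ref{cor:cubical}]
We use induction on the number of affine subspaces. If $W$ is an affine space, then radial contraction shows that $G(W)$ and $C(W,G)$ both deformation retract onto $G$. In general write $W=W_1\cup W_2$, where $W_2$ is one of the subspaces. Then $W_1$ and $W_{12}=W_1\cap W_2$ are cubical arrangements with fewer subspaces.

A function $f$ which is holomorphic on $W_1\times X$ and on $W_2\times X$ is holomorphic on $W\times X$. Indeed, near a point of $W_{12}$, the coordinate projection $\pi$ onto $W_2$ maps $W_1$ into $W_{12}$. So if $f_1$ locally extends $f|_{W_1\times X}$ to $\C^m\times X$, then $f_1+(f-f_1)\circ\pi$ extends $f$. It follows that
\[
G(W)=G(W_1)\times_{G(W_{12})}G(W_2),
\]
and the same formula holds for continuous maps.

In both cases restriction from $W_2$ to $W_{12}$ is a Serre fibration. For holomorphic maps this is Theorem \ref{mainDP}(a). For continuous maps it holds because $W_{12}\subset W_2$ is a cofibration. So both pullbacks are homotopy pullbacks, and the induction hypothesis gives the weak equivalence.

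Next let $Y\subset\C^k$ be the union of the hyperplanes $z_i=0$ and $z_i=1$. Compare the fibers over $\id$ of the two restriction fibrations for the pair $(\C^k,Y)$. They are weakly equivalent, and the continuous fiber has $\pi_k(G,\id)$ as its set of path components. This gives the second assertion. The third is Theorem \ref{mainDP}(b) for $\N\subset\C$.
\end{proof}

\section{Discussion and Questions}\label{sec:discussion}

For general $X$, the $\g$-isotopy in Theorem \ref{main} cannot be replaced by a continuous homotopy. If $X$ is the unit disc, then $\Aut(X)$ is path connected but $\g=0$. No nonconstant map $\{0,1\}\to\Aut(X)$ extends holomorphically to $\C$.

Our results settle the question of \cite{KR} when the Oka property is understood as convex approximation and interpolation. They do not settle its strongest form.

\begin{question}\label{question}
Let $X$ be a Stein manifold with the density property and $G=\Aut(X)$. Is $G(W)\hookrightarrow C(W,G)$ a weak homotopy equivalence for every Stein space $W$? In particular, is every loop in $G$ homotopic to the restriction of a holomorphic map $\C^*\to G$?
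\end{question}

By Theorem \ref{mainDP}(b), a positive answer would automatically include approximation and interpolation. For finite dimensional targets one passes from convex sets to all Stein spaces by gluing. For Lie groups this rests on Cartan's lemma, which splits a map close to the identity on an overlap as a product $ab^{-1}$. Such splittings cannot be expected here, since Demailly \cite{De} constructed a non-Stein, hence nontrivial, $\C^2$-bundle over $\C$. Lemma \ref{open} does not apply either, because $(a,b)\mapsto ab^{-1}$ is not a homomorphism. So Question \ref{question} seems to require a different idea.

\end{document}
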